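# Fully Dynamic $k$-Median and $k$-Means in Near-Optimal Worst-Case Time with Constant Worst-Case Recourse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can a constant-factor $k$-median or $k$-means solution be maintained so that *every* point insertion or deletion takes about $k$ time and changes only a constant number of centers? Grilnberger and Skarlatos achieved this for $k$-center, against an adaptive adversary, and asked about these two objectives. For them, Bhattacharya, Costa, and Farokhnejad [STOC '25] obtained amortized recourse $O(\log^2\Delta)$, and Fan recently obtained worst-case recourse $O(\log^3\Delta)$. Here $\Delta$ is the aspect ratio of the metric, on which their update times also depend.

We answer the question positively. For every fixed $z\ge1$, we maintain an $O(1)$-approximate $(k,z)$-clustering with $O(k\log^4 n)$ worst-case update time and $O(1)$ worst-case recourse, against an adaptive adversary. No bound depends on the aspect ratio. We also give a deterministic algorithm with constant approximation, constant worst-case recourse, and $O(kn^\epsilon)$ worst-case update time, for every fixed $\epsilon>0$. The main new tool is a notion of robust center that depends only on the current input. Apart from a few centers directly affected by a change, a center can lose this property only if it is cheap to remove.

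## 1 Introduction

In the *$(k,z)$-clustering problem*, the input is a set $P$ of points in a metric space. The task is to choose a set $S\subseteq P$ of at most $k$ *centers* minimizing $\sum_{p\in P}d(p,S)^z$. The cases $z=1$ and $z=2$ are *$k$-median* and *$k$-means*. In the *fully dynamic* setting, an adversary inserts and deletes points, and a solution is required after each update. Throughout, $n\ge\max(k,2)$ is a known upper bound on $|P|$, and $z\geq 1$ is a fixed constant.

**Adversaries and worst-case bounds.** An *oblivious* adversary commits to its updates in advance. We allow an *adaptive* adversary, who sees all earlier outputs and all random bits drawn so far. A *worst-case* bound holds for each update, whereas an *amortized* bound holds only on average.

**The three measures.** A dynamic clustering algorithm is judged by:

- its *approximation ratio*;
- its *update time*;
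- its *recourse*, the number of centers added or removed in an update.

### 1.1 Related Work

Lattanzi and Vassilvitskii [LV17] began the study of clustering with low recourse. Under insertions only, near-optimal total recourse is known [FLNS21, CJWZ25].

For fully dynamic $k$-center, constant worst-case recourse was obtained in [ŁHGRJ24, FS25], and near-optimal amortized bounds on all three measures in [BCFLP25]. Grilnberger and Skarlatos [GS26] then achieved constant approximation, $\tilde O(k)$ worst-case update time, and constant worst-case recourse against an adaptive adversary. They left $k$-median and $k$-means open. The notation $\tilde O$ hides polylogarithmic factors, including factors of $\log\Delta$.

For these two objectives, Bhattacharya, Costa, Lattanzi, and Parotsidis [BCLP23] maintain a small weighted summary of the input in $\tilde O(k)$ amortized time. Algorithms with small amortized recourse followed [BCGLP24, BCF25]. The strongest worst-case result we know of is due to Fan.

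**Theorem 1.1 ([Fan26]).** *For $k$-median and $k$-means, a randomized algorithm maintains an $O(1)$-approximation with high probability against an adaptive adversary, with $\tilde O(k)$ worst-case update time and $O((1+\log\Delta)^3)$ worst-case recourse.*

Since $\Delta$ is not bounded in terms of $n$, this recourse bound can exceed the trivial bound $2k$. The following question therefore remains.

> *Do $k$-median and $k$-means admit a constant-factor approximation with $k\cdot\mathrm{polylog}(n)$ worst-case update time and $O(1)$ worst-case recourse, against an adaptive adversary?*

### 1.2 Our Contributions

We show that they do. Like [GS26], we combine two subroutines. The first compresses the input. The notation $\mathrm{cost}$ and $\mathrm{OPT}_k$ is defined in Section 3.

**Theorem 1.2.** *Against an adaptive adversary, a randomized algorithm maintains a weighted instance $w$, supported on $P$, with the following guarantees.*

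- *The support has size $O(k\log^2 n)$, and the weights are integers with sum $O(n)$.*
- *Each update takes $O(k\log^2 n)$ time and changes $O(1)$ weights.*
- *With high probability, $\mathrm{OPT}_k(w)=O(\mathrm{OPT}_k(P))$, and $\mathrm{cost}_P(S)\le \mathrm{cost}_w(S)+O(\mathrm{OPT}_k(P))$ for all $S$.*

The second subroutine is our main technical contribution.

**Theorem 1.3.** *Consider a weighted instance with at most $N$ points and total weight at most $W$, whose nonzero weights are at least $1$. Let each update change the weight of one point arbitrarily. A deterministic algorithm maintains at most $k$ centers in the support with the following guarantees.*

- *The approximation ratio is $O(1)$.*
- *Each update takes $O(N\log N\log W)$ time.*
- *Each update changes $O(1)$ centers.*

Together they give the main result.

**Theorem 1.4.** *Against an adaptive adversary, a randomized algorithm maintains at most $k$ centers in $P$ that form an $O(1)$-approximate $(k,z)$-clustering with high probability. On every execution, each update takes $O(k\log^4n)$ time and changes $O(1)$ centers.*

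| $k$-median | Ratio | Update time | Recourse | Type of bounds |
|---|---|---|---|---|
| [BCGLP24] | $O(1/\epsilon)$ | $\tilde O(k^{1+\epsilon})$ | $\tilde O(k^\epsilon)$ | amortized |
| [BCF25] | $O(1)$ | $\tilde O(k)$ | $O(\log^2\Delta)$ | amortized |
| [Fan26] | $O(1)$ | $\tilde O(k)$ | $O(\log^3\Delta)$ | worst case |
| Theorem 1.4 | $O(1)$ | $O(k\log^4n)$ | $O(1)$ | worst case |

#### 1.2.1 Further Remarks on Our Contributions

**Optimality.** The recourse is optimal up to a constant factor. The update time is optimal up to polylogarithmic factors, because a static constant-factor approximation of $k$-median needs $\Omega(nk)$ time [BCIS05]. Our constants are large, and we have not tried to optimize them.

**Deterministic algorithms.** Randomness enters in only one step, which can be replaced.

**Theorem 1.5.** *For every fixed $\epsilon\in(0,1)$, a deterministic algorithm maintains a $2^{O(1/\epsilon)}$-approximate $(k,z)$-clustering with $O(kn^\epsilon)$ worst-case update time and $O(1)$ worst-case recourse.*

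Some polynomial dependence on $n$ is necessary here. For every fixed integer $h\ge2$, no deterministic algorithm for $1$-median achieves ratio $2h-\Omega(1)$ with $o(n^{1+1/(h-1)})$ distance queries [Cha15].

### 1.3 Structure of the Paper

Section 2 explains the ideas and their origins, and Section 3 fixes notation. Section 4 proves Theorem 1.2. Section 5 shows how to repair a solution after a batch of updates. Section 6 derives Theorem 1.3 and combines the two subroutines. The proofs use no outside results.

## 2 Technical Overview

### 2.1 Fully Dynamic Weighted Summary

We use the successive sampling of Mettu and Plaxton [MP04], which was made dynamic in [BCLP23] and deamortized in [GS26]. A layer of $\Theta(2^j)$ points remains accurate for $\Theta(2^j)$ updates, so we rebuild it in the background on a fixed clock. As in [Fan26], the new summary is loaded gradually before the old one is removed. Each point is then represented between one and three times.

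### 2.2 Clustering with Near-Linear Update Time

**The known framework.** The *slack* $\sigma$ of an instance is roughly the number of centers that can be given up before the optimum doubles. The optimum is stable for $\Omega(\sigma)$ updates [BCF25]. It therefore suffices to repair the solution after every $\Theta(\sigma)$ updates, using $O(\sigma)$ changes.

Such a repair is possible when the centers are *robust*, meaning that each is well placed at all scales below its distance to the other centers [FLNS21]. Most optimal centers then form *well-separated pairs* with existing centers. Following [BCF25], one adds $O(\sigma)$ centers, removes as many, and restores robustness.

**The obstacle.** The last step causes the factors of $\log\Delta$ in the recourse. In earlier work, robustness is certified by a sequence of points, one for each distance scale, and repairs are counted scale by scale. Moreover, a single change can slightly increase the isolation of many centers, and so require each of them to be robust at a new scale.

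**The remedy.** We say that a point $y$ *attracts* a center $s$ if a tiny ball around $y$ holds most of the weight of a huge ball around $y$. Both radii are proportional to $d(s,y)$. A center is robust if no nearby point attracts it. This definition has no memory.

Only $O(\sigma)$ centers are new, are close to an updated point, or have become more than twice as isolated. Suppose that any other center $s$ loses robustness. The attracting point must then lie at a distance comparable to the isolation of $s$. Hence half of the cluster of $s$ already pays a constant fraction of that distance, and $s$ is cheap to remove. By the definition of slack, there are only $O(\sigma)$ such centers. No sum over scales appears.

**Determinism.** We add centers using the radii of [MP03] and remove them by reverse greedy [CKY06]. Reverse greedy loses a logarithmic factor in general. Here it loses only $O(\log\alpha)$, where $\alpha$ is the approximation ratio before the repair. A sufficiently large constant $\alpha$ is therefore preserved forever.

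Finally, we spread each repair over a transition phase, as in [GS26, Fan26]. We exchange old and new centers in essentially the order used by [Fan26].

## 3 Preliminaries

The finite metric space $(\mathcal X,d)$ is fixed in advance. The distance between two points seen so far, deleted or not, is available in constant time, as is real arithmetic. The input is initially empty. Constants in $O(\cdot)$ may depend on $z$. *With high probability* means with probability at least $1-n^{-c}$ at any given time, for any desired constant $c$.

We write $\mathrm{Ball}[y,r]$ and $\mathrm{Ball}(y,r)$ for closed and open balls. A *weighted instance* is a function $w:\mathcal X\to\{0\}\cup[1,\infty)$, and $w(A)$ is the total weight of $A$. A point set is an instance with unit weights. Define
$$\mathrm{cost}_w(S)=\Big(\sum_p w(p)\,d(p,S)^z\Big)^{1/z},\qquad \mathrm{OPT}_j(w)=\min_{S\subseteq\mathcal X,\ 1\le|S|\le j}\mathrm{cost}_w(S),$$
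with $\mathrm{OPT}_j=\infty$ for $j\le0$. Taking the $z$-th root lets us use Minkowski's inequality and does not affect whether a ratio is constant.

Our algorithms output centers in the support, but we compare them with this unrestricted optimum. Moving a center to its nearest support point at most doubles its distance to every support point.

**Observation 3.1.** *If $w$ and $w'$ differ at no more than $m$ points, then $\mathrm{OPT}_{j+m}(w')\le\mathrm{OPT}_j(w)$.*

*Proof.* Add those points as centers. ∎

## 4 Fully Dynamic Weighted Summary

This section proves Theorem 1.2, in a form that also has a deterministic version.

### 4.1 Guides

**Definition 4.1.** A set $H\subseteq X$ is a *$\theta$-guide* of $X$ if the following holds for every set $O$ of at most $k$ centers and every $r\ge0$: at most $|X|/5$ points $p\in X$ satisfy both $d(p,O)\le r$ and $d(p,H)>\theta r$.

**Lemma 4.2.** *Let $|X|\le n$.*

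1. *With high probability, $O(k\log n)$ independent uniform samples form a $2$-guide.*
2. *For every fixed integer $g\ge1$, a $5^g$-guide of size at most $5gk$ can be computed deterministically in $O(|X|\,k\,n^{1/g}\log n)$ time.*

*Proof.* (1) For each $p\in X$, take the smallest closed ball around $p$ with more than $|X|/(5k)$ points of $X$. With high probability the sample meets all these balls. Consider the points of $X$ within distance $r$ of some fixed $o\in O$. Either there are at most $|X|/(5k)$ of them, or each has a sample within distance $2r$. Sum over $o$.

(2) We use divide and conquer, as in [GMMMO03]. Let $K=5gk$ and $b=\lceil n^{1/g}\rceil$. Place each point of $X$ at its own location, and perform $g$ passes. A pass splits the occupied locations into as few groups of at most $Kb$ locations as possible.

In a group holding $M$ points, let $R(p)$ be the least radius at which the ball around location $p$ holds more than $M/K$ of them. Scan the locations by increasing $R(p)$. If a location already kept in the group lies within $2R(p)$, move the points at $p$ there. Otherwise keep $p$.

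The balls of the kept locations are disjoint, so each group keeps fewer than $K$. Thus at most $Kb^{g-i}$ locations remain after $i$ passes. Let $H$ be the final set of locations. Sorting distances within each group gives the time bound.

Fix $O$ and $r$. In pass $i+1$, consider the points of one group that currently lie within $5^ir$ of a fixed $o\in O$. If there are at most $M/K$ of them, call them exceptional. Otherwise each moves at most $4\cdot5^ir$ and ends within $5^{i+1}r$ of $o$. In total at most $gk|X|/K=|X|/5$ points are exceptional. Every other point with $d(p,O)\le r$ moves at most $5^gr$ overall. ∎

### 4.2 Lazy Construction

Let $h=O(k\log n)$ bound the size of a guide. Let $\tau=2^{j_0}$ be the least power of two that is at least $h\lceil\log n\rceil$, and let $J=\max(j_0,\lceil\log n\rceil)$. A reinserted point is treated as a new item.

**Jobs.** For each level $j\in[j_0,J]$ and integer $a$, job $(j,a)$ starts just after update $a2^j$ and finishes by update $(a+1)2^j$. Jobs with $a<0$ are empty. For $j<J$, its *parent* is the last job of level $j+1$ scheduled to finish by its start. The parent started at most $3\cdot2^j$ updates earlier. A job performs three steps, spread evenly over its updates.

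1. It collects its input $X$. For $j<J$, this consists of the parent's *residual* (defined in Step 3) and the points inserted between the two starts. For $j=J$, it consists of the input of job $(J,a-1)$ and the points inserted between the two starts. Points found to be deleted are omitted.
2. With $X$ now fixed, it computes a guide $H$ and the nearest guide point of every $p\in X$.
3. The $\min(|X|,16\cdot2^j)$ points farthest from $H$ form its residual. The others are grouped into *cells* by their nearest guide point.

All points of $X$ were present at the start of the job. Also $|X|\le16\cdot2^{j+1}+3\cdot2^j=35\cdot2^j$ for $j<J$, and $|X|\le n\le2^J$ for $j=J$.

A cell is a linked list with a size counter, and it contains only undeleted points. Its first point is its *representative*.

**Partitions.** The *chain* of job $(j_0,a)$ consists of this job and its ancestors. Let $\Pi_a$ consist of:

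- all cells of the chain;
- a singleton cell for each undeleted residual point of job $(j_0,a)$;
- a singleton cell for each undeleted point inserted after update $a\tau$.

By induction down the chain, $\Pi_a$ is a partition of the current set $P$. We use it until update $(a+4)\tau$, so it has $O(\tau)$ cells.

**The summary.** Period $a$ consists of updates $a\tau+1,\dots,(a+1)\tau$. During period $a+1$, we *load* the cells of $\Pi_a$ at a constant rate. They all remain loaded during period $a+2$. In both periods, new singletons are loaded immediately. During period $a+3$, we unload the cells at a constant rate.

The weight $w(x)$ is the total size of the loaded cells with representative $x$. At any time, at most three partitions contribute, and one of them is completely loaded.

### 4.3 Analysis of the Summary

While $\Pi_a$ is in use, the level-$j$ job in its chain has age at most $4\tau+3(2^j-\tau)\le4\cdot2^j$. Older jobs are discarded.

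**Lemma 4.3.** *Suppose that the jobs in the chain of $\Pi_a$ found $\theta$-guides. Let $\mathrm{rep}(p)$ be the representative of the cell of $p$ in $\Pi_a$. While $\Pi_a$ is in use,*
$$\Big(\sum_{p\in P}d(p,\mathrm{rep}(p))^z\Big)^{1/z}\le35\,\theta\,\mathrm{OPT}_k(P).$$

*Proof.* Let $\delta_1\ge\delta_2\ge\cdots$ be the distances from the current points to an optimal solution $O$. Consider a level-$j$ job in the chain that created cells. Let $\nu$ be the largest distance from one of its non-residual points to its guide. Its $16\cdot2^j$ residual points are at distance at least $\nu$ from the guide, and at most $4\cdot2^j$ of them have been deleted.

Put $\delta=\delta_{4\cdot2^j}$. If $\nu>\theta\delta$, then at most $|X|/5\le7\cdot2^j$ residual points lie within $\delta$ of $O$. This leaves at least $5\cdot2^j$ current points farther than $\delta$ from $O$, a contradiction. Hence each cell of the job has diameter at most $2\theta\delta$.

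Since $2^{j+1}\delta^z\le\sum_{2^{j+1}<i\le2^{j+2}}\delta_i^z$, summing over the levels bounds the sum in the lemma by $\frac{35}2(2\theta)^z\,\mathrm{OPT}_k(P)^z$. ∎

*Proof of Theorem 1.2.* Each job draws fresh samples after its input is fixed. Lemma 4.2 therefore applies conditionally on the entire history. Only $O(\log n)$ jobs matter at a given time, so with high probability they all found guides with $\theta=2$. Lemma 4.3 and Minkowski's inequality give
$$\mathrm{OPT}_k(w)\le3(35\theta+1)\mathrm{OPT}_k(P),\qquad \mathrm{cost}_P(S)\le\mathrm{cost}_w(S)+35\theta\,\mathrm{OPT}_k(P).\tag{1}$$

A level-$j$ job takes $O(2^jh)$ time, which is $O(h)$ per update. A deleted point is unlinked from $O(1)$ cells per level. The update time is therefore $O(k\log^2n)$.

An update affects at most three loaded cells, and each affects at most two weights. Loading and unloading change $O(1)$ further weights. The size bounds follow from the construction. ∎

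## 5 Repairing a Solution with Few Changes

In this section and in Sections 6.1 and 6.2, $P$ denotes the support of $w$, and $P'$ that of $w'$. Supports are nonempty, with at most $N\ge2$ points and total weight at most $W\ge2$.

For every $p\in P$, we keep two search trees ordered by distance from $p$. One stores $P$ with subtree weights, and the other stores the current centers. Changing a weight or a center takes $O(N\log N)$ time. In $O(\log N)$ time we can find the weight of a ball around $p$, search over its radius, or find the two centers nearest to $p$.

### 5.1 The Slack of an Instance

**Definition 5.1.** The *slack* $\sigma(w)$ is the least integer $j\ge1$ with $\mathrm{OPT}_{k-j}(w)>2\,\mathrm{OPT}_k(w)$.

Thus $1\le\sigma\le k$ and $\mathrm{OPT}_{k-\sigma+1}\le2\,\mathrm{OPT}_k$. The next lemma is the standard rounding argument of [JV01, CKY06].

**Lemma 5.2.** *Let $S$ and $O$ be nonempty multisets of centers with $|S|\ge|O|+j$, and let $1\le t\le j$. One can remove $t$ centers from $S$ so that the remainder $S'$ satisfies*
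$$\mathrm{cost}(S')^z\le\Big(1-\frac tj\Big)\mathrm{cost}(S)^z+\frac tj\big(\mathrm{cost}(S)+2\,\mathrm{cost}(O)\big)^z.$$

*Proof.* Mark a nearest center in $S$ for each $o\in O$. Fix $j$ unmarked centers and remove $t$ of them uniformly at random. The nearest center of a point $p$ survives with probability at least $1-t/j$. The marked centers always ensure $d(p,S')\le d(p,S)+2d(p,O)$. Take expectations and apply Minkowski's inequality. ∎

A *greedy removal* deletes the center whose removal increases the cost least. It takes $O(N\log N)$ time.

**Corollary 5.3.** *If $|S|\ge|O|+j$ with $j\ge1$, then a greedy removal increases $\max(\mathrm{cost}(S),\,2z\,\mathrm{cost}(O))$ by at most $6\,\mathrm{cost}(O)/j$.*

*Proof.* Let $a$ be this maximum, and let $b=\mathrm{cost}(O)$. Then $(a+2b)^z-a^z\le2zb(a+2b)^{z-1}\le6zb\,a^{z-1}$. By Lemma 5.2 with $t=1$, the $z$-th power of the new cost is at most $a^z+6zb\,a^{z-1}/j\le(a+6b/j)^z$. ∎

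Set $\kappa=2\cdot9^z$. Part 2 below is a form of the double-sided stability of [BCF25].

**Lemma 5.4.** *Let $w$ and $w'$ have slacks $\sigma$ and $\sigma'$, and let them differ at no more than $m$ points, where $m\geq1$ is an integer.*

1. *If $\mathrm{OPT}_{k-j}(w)\le C\,\mathrm{OPT}_k(w)$, then $j<(2C+1)^z\sigma$.*
2. *If $m\le\sigma/\kappa$, then $\mathrm{OPT}_k(w')\ge\mathrm{OPT}_k(w)/2$.*
3. *If $m\le\max(1,\sigma/\kappa)$, then $\sigma/\kappa\le\sigma'\le\kappa\sigma$.*

*Proof.* (1) Suppose not. Apply Lemma 5.2 with $t=\sigma$ to optimal solutions with $k$ and $k-j$ centers, repeating centers if necessary. This gives $\mathrm{OPT}_{k-\sigma}^z\le2\,\mathrm{OPT}_k^z$, contradicting the definition of $\sigma$.

(2) Apply Lemma 5.2 with $j=\sigma$ and $t=m$ to optimal solutions with $k+m$ and $k-\sigma+1$ centers. This gives
$$\mathrm{OPT}_k(w)^z\le\mathrm{OPT}_{k+m}(w)^z+(m/\sigma)\,5^z\,\mathrm{OPT}_k(w)^z.$$
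Hence $\mathrm{OPT}_{k+m}(w)\ge\mathrm{OPT}_k(w)/2$. Now use Observation 3.1.

(3) If $m\le\sigma/\kappa$, then Observation 3.1 and part 2 give
$$\mathrm{OPT}_{k-(\sigma-1-m)}(w')\le2\,\mathrm{OPT}_k(w)\le4\,\mathrm{OPT}_k(w').$$
Part 1 yields $\sigma/2\le\sigma-1-m<9^z\sigma'$, so $\sigma\le\kappa\sigma'$ in this case. It follows that $\sigma\le\kappa\max(\sigma',m)$ for every $m$, which also covers $m=1$. By symmetry, $\sigma'\le\kappa\max(\sigma,m)=\kappa\sigma$. ∎

For a set $T$ of centers and $s\in T$, the *isolation* of $s$ is $\rho_T(s)=d(s,T\setminus\{s\})$. It is infinite if $|T|=1$. The *cluster* $C_s$ consists of the points whose nearest center is $s$, with ties broken arbitrarily. The open balls $\mathrm{Ball}(s,\rho_T(s)/2)$ are disjoint, and each lies in its cluster.

**Lemma 5.5 (few centers are cheap).** *Let $2\le|T|\le k$ and $\mathrm{cost}(T)\le\alpha\,\mathrm{OPT}_k$. If $Q\subseteq T$ satisfies $\sum_{s\in Q}w(C_s)\rho_T(s)^z\le(C\,\mathrm{OPT}_k)^z$, then $|Q|\le3(2\alpha+2C+1)^z\sigma$.*

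*Proof.* Join each center to a nearest other center. This graph has out-degree one, so it is $3$-colorable. Remove from $T$ a largest color class of $Q$. The chosen neighbor of every removed center survives, so the cost is at most $(\alpha+C)\mathrm{OPT}_k$. Apply Lemma 5.4(1). ∎

### 5.2 Robust Centers

Set $\Lambda=10^4$ and $\gamma=20\Lambda$.

**Definition 5.6.** Let $s,y\in P$ with $\delta=d(s,y)>0$. The point $y$ *attracts* $s$ if
$$w(\mathrm{Ball}[y,\delta/\Lambda])>\tfrac12\,w(\mathrm{Ball}[y,\Lambda\delta]).$$
The point $s$ is *$r$-robust* if no point within distance $r$ of $s$ attracts it.

**Lemma 5.7.** *Let $s,y\in P$ and $\delta=d(s,y)$. If $y$ does not attract $s$, then every set $C\supseteq\mathrm{Ball}[y,\Lambda\delta]$ satisfies*
$$\sum_{p\in C}w(p)d(p,s)^z\le2(\Lambda+1)^z\sum_{p\in C}w(p)d(p,y)^z.$$

*Proof.* Assume $\delta>0$, and let $I=\mathrm{Ball}[y,\delta/\Lambda]$. Points outside $I$ have $d(p,s)\le(\Lambda+1)d(p,y)$. Points in $I$ have $d(p,s)\le(\Lambda+1)\delta/\Lambda$. Their total weight is at most $w(C\setminus I)$, and every point of $C\setminus I$ has $d(p,y)>\delta/\Lambda$. ∎

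**Lemma 5.8.** *Given $s\in P$ and $r\in(0,\infty]$, a procedure $\mathtt{Robustify}(s,r)$ finds in $O(N\log N\log W)$ time an $r$-robust point $s^*\in P$ such that $d(s,s^*)\le8r/3$ and $s$ does not attract $s^*$.*

*Proof.* The case $|P|=1$ is trivial. If $r=\infty$, replace it by $2\max_{p\in P}d(s,p)$, which bounds the diameter of $P$.

**The descent.** Let $s_0=s$ and $r_0=r$, and take any radii with $r_{i+1}\in[r_i/16,r_i/4]$. Put $B_i=\mathrm{Ball}[s_i,4r_i]$. A point $y\in P$ is a *candidate* at stage $i$ if
$$d(y,s_i)\le2r_i\quad\text{and}\quad w(\mathrm{Ball}[y,r_i/100])>w(B_i)/2.$$
Let $s_{i+1}$ be any candidate, or $s_i$ if there is none. Since $P$ is finite, the sequence stabilizes at a point $s^*$, and $d(s_i,s^*)\le8r_i/3$ for all $i$.

**Correctness.** Suppose that $y$ attracts $s^*$, and let $\delta=d(y,s^*)$. Call stage $i$ *relevant* if $\delta/100\le r_i\le16\delta$. Call it *close* if it is relevant and $d(y,s_i)\le2r_i$.

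At a relevant stage with $d(y,s_i)\le3.9\,r_i$, we have
$$\mathrm{Ball}[y,\delta/\Lambda]\subseteq\mathrm{Ball}[y,r_i/100]\subseteq B_i\subseteq\mathrm{Ball}[y,\Lambda\delta].$$
So $\mathrm{Ball}[y,r_i/100]$ holds a majority of the weight of $B_i$. If $s_{i+1}$ is a candidate, the two majority balls intersect, and therefore
$$d(y,s_{i+1})\le r_i/50\le2r_{i+1}.\tag{2}$$

At a close stage, $y$ itself is a candidate. By (2), all later relevant stages are then close. But the last relevant stage has $r_i<0.16\,\delta$, and its being close would give $\delta\le2r_i+8r_i/3<\delta$. Hence no stage is close.

Suppose $\delta\le r$, and let $i$ be the last stage with $r_i\ge\delta$. Stages $i$ and $i+1$ are relevant, and $d(y,s_{i+1})\le\delta+8r_{i+1}/3\le5r_i/3$. If $s_{i+1}=s_i$, then stage $i$ is close. Otherwise $s_{i+1}$ is a candidate and $d(y,s_i)\le11r_i/3$, so stage $i+1$ is close by (2). Both are impossible, and thus $s^*$ is $r$-robust.

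Finally, if $y=s$, then $r<\delta\le8r/3$. Stage $0$ is then close, which is again impossible.

**Implementation.** We skip stages at which the point need not move. An iteration at $(s,r)$ computes $M=w(\mathrm{Ball}[s,4r])$. For each $y\in P\cap\mathrm{Ball}[s,2r]$, it finds the least radius at which the ball around $y$ weighs more than $M/2$. Let $R$ be the smallest of these radii, attained at $y$.

- If $R>r/100$, there is no candidate. Replace $r$ by $r/4$.
- Otherwise, *jump* to $(y,25R)$. If $R=0$, return $y$.

An iteration takes $O(N\log N)$ time. A jump simulates several stages of a descent. Indeed, $y$ remains a candidate while the radius is at least $100R$, and every ratio in $(0,1/4]$ is a product of ratios in $[1/16,1/4]$.

The value $M$ never increases and lies in $[1,W]$. After a jump to $(s,r)$, the ball $\mathrm{Ball}[s,r/25]$ holds a majority of $\mathrm{Ball}[s,4r]$. The next iteration therefore moves by at most $r/25+r/100=r/20$. So among any two consecutive iterations, one moves by at most $r/20$.

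Consider such an iteration. All later points lie within $r/20+2r/3\le2r$ of its point $s$, so it scanned all of them. The next radius is at most $25R$, and four iterations after that we have $4r<R$. By the minimality of $R$, the value $M$ has then halved. Hence there are $O(\log W)$ iterations. ∎

### 5.3 Adding and Removing Centers

**Lemma 5.9.** *Given $S\subseteq P$ and an integer $q\ge1$, a procedure $\mathtt{Augment}(S,q)$ adds at most $2q$ points of $P$ to $S$ in $O(qN\log N\log W)$ time. The resulting cost is at most $15\min_{A\subseteq P,\,|A|\le q}\mathrm{cost}(S\cup A)$.*

*Proof.* Let $A^*$ attain the minimum, and put $V=\mathrm{cost}(S\cup A^*)^z$. Tentatively add a farthest point $q$ times, and let $F$ be the largest remaining distance. If $F=0$, return this solution. Otherwise there are $q+1$ points at distance at least $F$ from $S$ and from each other. Hence $(F/2)^z\le V\le WF^z$.

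For $\lambda>0$, define as in [MP03] the radius
$$r(y)=\min\{r:\ r^z\,w(\mathrm{Ball}[y,r])\ge\lambda\}.$$
Start with $A_\lambda=\emptyset$. Scan $P$ by increasing $r(y)$, and add $y$ to $A_\lambda$ if $d(y,S\cup A_\lambda)>4r(y)$.

The balls $\mathrm{Ball}[y,2r(y)]$ for $y\in A_\lambda$ are disjoint and avoid $S$. Each one that also avoids $A^*$ contributes at least $\lambda$ to $V$. Thus $|A_\lambda|\le q+V/\lambda$.

A point $p$ served by $o\in A^*$ has $d(p,S\cup A_\lambda)\le5\max(d(p,o),r(o))$. Moreover, $r(o)^z\,w(\mathrm{Ball}(o,r(o)))\le\lambda$. Therefore $\mathrm{cost}(S\cup A_\lambda)^z\le5^z(V+q\lambda)$.

Try $\lambda=2^i(F/2)^z/q$ for $0\le i\le\lceil z+\log W\rceil$. Abort any run that exceeds $2q$ additions, and return the best completed run. Some $\lambda$ lies in $[V/q,2V/q]$, and its run has the required size and cost. Each run takes $O(N\log N+Nq)$ time. ∎

We now fix the remaining constants. In terms of a parameter $\alpha$, let
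$$c_0=4z+13,\qquad c_1=2(2c_0\alpha+1)^z,\qquad c_2=10+12(2\alpha+6\gamma\alpha+1)^z.$$
Choose $\alpha$ so that
$$\alpha\ \ge\ 2(\Lambda+1)\Big(60(\Lambda+1)+4z+12+12\ln(1+4c_1c_2\kappa)\Big).\tag{3}$$
This is possible because the right side grows only logarithmically in $\alpha$.

**Definition 5.10.** A set $T\subseteq P$ is *valid* for $w$ if $|T|=\min(k,|P|)$, $\mathrm{cost}_w(T)\le\alpha\,\mathrm{OPT}_k(w)$, and every $s\in T$ is $(\rho_T(s)/\gamma)$-robust.

The procedure $\mathtt{Trim}(T)$ performs greedy removals for as long as the set stays nonempty and its cost stays at most $c_0\,\mathrm{cost}(T)$. It returns the resulting set $S$ and the number $\ell=k-|S|+1$. It then restores $T$ in the search trees. Its running time is $O(\ell N\log N)$.

**Lemma 5.11.** *If $T$ is valid, then $\sigma/2<\ell\le c_1\sigma$.*

*Proof.* Since $\mathrm{OPT}_{k-(\ell-1)}\le c_0\alpha\,\mathrm{OPT}_k$, Lemma 5.4(1) gives the upper bound.

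For the lower bound, let $O$ be optimal for $k-\sigma+1$ centers. During the removals, let $j\le\sigma-1$ be the current number of centers minus $k-\sigma+1$. The sum of $1/j$ over integers $j\in[\sigma/2,\sigma-1]$ is at most $1$. By Corollary 5.3, removals with $j\ge\sigma/2$ therefore keep the cost at most
$$\mathrm{cost}(T)+(4z+12)\mathrm{OPT}_k\le c_0\,\mathrm{cost}(T).$$
So the procedure stops with $j=\sigma-\ell<\sigma/2$. ∎

### 5.4 The Repair Procedure

Let $T$ be valid for $w$, and let $\ell$ be the number returned by $\mathtt{Trim}(T)$. Let $w'$ agree with $w$ outside a set $D$, where $|D|\le m$ and $1\le m\le\max(1,\sigma/\kappa)$. The procedure $\mathtt{Repair}$ updates the search trees to $w'$ and performs three steps with respect to $w'$.

1. Set $q=\lceil c_2\ell\rceil$ and $T^+=\mathtt{Augment}(T\setminus D,q)$.
2. Obtain a set $\hat T$ of size $\min(k,|P'|)$ from $T^+$, either by greedy removals or by adding arbitrary points of $P'$. Write $\hat\rho=\rho_{\hat T}$.
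3. Call $s\in\hat T$ *unsafe* if it is not $(2\hat\rho(s)/\gamma)$-robust. Simultaneously replace every unsafe $s$ by $\mathtt{Robustify}(s,2\hat\rho(s)/\gamma)$. Return the resulting set $T'$.

**Theorem 5.12.** *The set $T'$ is valid for $w'$, and $|T\triangle T'|=O(\sigma)$. The procedure takes $O(\sigma N\log N\log W)$ time.*

### 5.5 Analysis of the Repair Procedure

Write $\rho=\rho_T$ and $\mathrm{OPT}'=\mathrm{OPT}_k(w')$. By Lemmas 5.4(3) and 5.11,
$$\sigma'=\Theta(\sigma)\qquad\text{and}\qquad c_2\sigma/2\le q\le2c_1c_2\kappa\,\sigma'.\tag{4}$$

#### 5.5.1 Upper Bound on the Cost

The next lemma adapts the well-separated pairs of [FLNS21] to our notion of robustness. Its cost bound does not depend on $\alpha$.

**Lemma 5.13.** *Some $A\subseteq P'$ with $|A|\le q$ satisfies $\mathrm{cost}_{w'}((T\setminus D)\cup A)\le4(\Lambda+1)\mathrm{OPT}'$.*

*Proof.* If $\mathrm{cost}_w(T)\le\mathrm{OPT}'$, let $A$ contain a nearest point of $P'$ to each point of $D$. The cost is then at most $2\,\mathrm{cost}_w(T)$. So assume $\mathrm{OPT}'<\mathrm{cost}_w(T)\le\alpha\,\mathrm{OPT}_k(w)$.

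Choose $O\subseteq P'$ with $|O|\le k$ and $\mathrm{cost}_{w'}(O)\le2\,\mathrm{OPT}'$. Then $|O|\le|T|+m$. If $|T|=1$, take $A=O$. Otherwise put $\bar O=O\cup D$, so that $|\bar O|\le|T|+2m$ and $\mathrm{cost}_w(\bar O)\le2\alpha\,\mathrm{OPT}_k(w)$.

Call $s\in T$ *matched* if $d(s,\bar O)\le\rho(s)/\gamma$. If $s$ is unmatched, each $p\in C_s$ satisfies $\rho(s)\le\gamma(d(p,T)+d(p,\bar O))$. By Lemma 5.5 with $C=3\gamma\alpha$, the number of unmatched centers is at most
$$b=3(2\alpha+6\gamma\alpha+1)^z\sigma.$$

Call $o\in\bar O$ *paired* if it is the only point of $\bar O$ in $\mathrm{Ball}(s,\rho(s)/2)$ for some matched $s$. Let $x$ be the number of paired points. These balls are disjoint, so $|\bar O|\ge x+2(|T|-b-x)$. The number of unpaired points is therefore
$$|\bar O|-x\le2(|\bar O|-|T|+b)\le4m+2b.$$
Let $A$ consist of the points of $O$ that are unpaired or lie in $D$. Then $|A|\le5m+2b\le c_2\sigma/2\le q$.

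Consider $o\in O\setminus A$, paired through $s$, and let $\delta=d(s,o)\le\rho(s)/\gamma$. The ball $\mathrm{Ball}(s,\rho(s)/2)$ avoids $D$. Hence $s\in T\setminus D$, and $w=w'$ on $\mathrm{Ball}[o,\Lambda\delta]$. Since $s$ is robust for $w$, the point $o$ does not attract $s$ under $w'$.

Every other center of $O$ is at distance at least $\rho(s)/2>(2\Lambda+1)\delta$ from $s$. So $\mathrm{Ball}[o,\Lambda\delta]$ lies in the cluster of $o$ in $O$. Apply Lemma 5.7 to this cluster. Serve the clusters of $A$ by their own centers, and sum over all clusters. ∎

**Lemma 5.14.** $\mathrm{cost}_{w'}(\hat T)\le\frac{\alpha}{2(\Lambda+1)}\mathrm{OPT}'$.

*Proof.* Lemmas 5.9 and 5.13 give $\mathrm{cost}_{w'}(T^+)\le60(\Lambda+1)\mathrm{OPT}'$, and $|T^+|\le k+2q$. Adding points cannot increase the cost.

For the removals, apply Corollary 5.3 with an optimal solution for $k-\sigma'+1$ centers, whose cost is at most $2\,\mathrm{OPT}'$. The values of $j$ are distinct integers in $[\sigma',\sigma'+2q]$. Thus
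$$\mathrm{cost}_{w'}(\hat T)\le\Big(60(\Lambda+1)+4z+12+12\ln(1+2q/\sigma')\Big)\mathrm{OPT}'.$$
The claim follows from (3) and (4). ∎

#### 5.5.2 Number of Unsafe Centers

**Lemma 5.15.** *There are $O(\sigma)$ unsafe centers.*

*Proof.* By construction, $|T\triangle\hat T|=O(m+q)=O(\sigma)$. It remains to count the unsafe centers in $T\cap\hat T$, and we may assume $|T|,|\hat T|\ge2$. They fall into three classes.

**Centers near an update.** At most $m$ of the disjoint balls $\mathrm{Ball}(s,\rho(s)/2)$ meet $D$.

**Centers with $\hat\rho(s)>2\rho(s)$.** Charge such a center to a nearest other center in $T$, which must lie in $T\setminus\hat T$. Suppose that $s_1$ and $s_2$ are charged to the same center, with $\rho(s_1)\le\rho(s_2)$. Then $\hat\rho(s_2)\le d(s_1,s_2)\le2\rho(s_2)$, a contradiction. So this class has at most $|T\setminus\hat T|$ members.

**The remaining unsafe centers.** Let $s$ be one of them. Under $w'$, it is attracted by a point $y$ at distance $\delta\le2\hat\rho(s)/\gamma\le4\rho(s)/\gamma$. The ball $\mathrm{Ball}[y,\Lambda\delta]$ lies in $\mathrm{Ball}(s,\rho(s)/2)$, where $w=w'$. So $y$ also attracts $s$ under $w$. Since $T$ is valid,
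$$\delta>\rho(s)/\gamma\ge\hat\rho(s)/(2\gamma).$$

Let $\hat C_s$ be the cluster of $s$ in $\hat T$. The ball $\mathrm{Ball}[y,\delta/\Lambda]$ lies in $\hat C_s$ and is disjoint from $\mathrm{Ball}(s,\delta/2)$. It is also heavier than that ball, because $y$ attracts $s$. Hence at least half of the weight of $\hat C_s$ lies at distance at least $\delta/2\ge\hat\rho(s)/(4\gamma)$ from $s$. Therefore
$$w'(\hat C_s)\,\hat\rho(s)^z\le2(4\gamma)^z\sum_{p\in\hat C_s}w'(p)\,d(p,s)^z.$$
By Lemma 5.14, the sum over this class is at most $(8\gamma\alpha\,\mathrm{OPT}')^z$. Lemma 5.5, applied to $\hat T$ and $w'$, shows that the class has $O(\sigma')=O(\sigma)$ members. ∎

#### 5.5.3 Finishing the Proof of Theorem 5.12

In Step 3, each center $s$ moves by at most $6\hat\rho(s)/\gamma$. So the centers remain distinct. A nearest other center $u$ of $s$ has $\hat\rho(u)\le\hat\rho(s)$, so the new isolation of $s$ is at most $2\hat\rho(s)$. Each resulting center is $(2\hat\rho(s)/\gamma)$-robust, as validity requires.

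If $s$ moves to $s^*$, then $s$ does not attract $s^*$, and $\mathrm{Ball}[s,\Lambda\,d(s,s^*)]\subseteq\hat C_s$. Applying Lemma 5.7 to each cluster, and then Lemma 5.14, gives
$$\mathrm{cost}_{w'}(T')\le2(\Lambda+1)\,\mathrm{cost}_{w'}(\hat T)\le\alpha\,\mathrm{OPT}'.$$
Thus $T'$ is valid. Lemma 5.15 bounds the number of changes.

A point can make only its nearest center unsafe, so all unsafe centers are found in $O(N\log N)$ time. The remaining work is one call to $\mathtt{Augment}$ and $O(\sigma)$ tree updates, greedy removals, and calls to $\mathtt{Robustify}$. ∎

## 6 Fully Dynamic $(k,z)$-Clustering with Near-Linear Update Time

We now prove Theorem 1.3. Whenever the support becomes empty, the algorithm outputs no centers and starts afresh.

### 6.1 Transition Phases

Let $\eta=1/(10\kappa^2)$ and $L=c_1\kappa/\eta$. The updates are divided into phases. The *snapshot* $w_i$ is the instance just after the first update of phase $i$, and $\sigma_i$ is its slack.

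Phase $0$ consists of the first insertion. We set $m_0=1$, $T_0=S_0=P$, and $\ell_0=k$. Phase $i\ge1$ consists of
$$m_i=\max(1,\lfloor\ell_{i-1}/L\rfloor)$$
updates.

**State of the algorithm.** The algorithm keeps a *base set* $Z$, contained in the support of the snapshot, and a *patch* $E\subseteq P$. Its output is
$$Y=(Z\cap P)\cup E.$$
Initially $Z=S_0$ and $E=\emptyset$. The search trees of Section 5 describe the snapshot. Later updates are buffered until the next repair.

**Weight updates.** If a point $x$ receives a positive weight, it is added to $E$. If $x$ is deleted, it is removed from $E$ and becomes a *ghost*. The new ghost takes a nearest point of $P\setminus E$, if there is one, as its *proxy*, and this point is added to $E$. If $x$ was itself the proxy of a ghost, that ghost takes a new proxy in the same way.

No point is the proxy of two ghosts. An update therefore takes $O(N)$ time, makes at most three changes to $E$, and increases $|E|$ by at most one.

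**Work of a phase.** The first update of phase $i$ is handled as above. Let $U_i$ be the resulting set $Y$. We set $Z=U_i$ and $E=\emptyset$, and forget all ghosts. The following work is then spread over the $m_i$ updates of the phase. It ends before the last of them is answered.

1. Compute $T_i$ from $T_{i-1}$ by $\mathtt{Repair}$, for the snapshots $w_{i-1}$ and $w_i$.
2. Compute $(S_i,\ell_i)=\mathtt{Trim}(T_i)$.
3. For each $u\in U_i\setminus S_i$, find a nearest center $\pi(u)\in S_i$. While $Z\setminus S_i\neq\emptyset$, remove some $u\in Z\setminus S_i$ with $\pi(u)\in Z$; if there is none, add $\pi(u)$ for some $u\in Z\setminus S_i$. Finally, add the rest of $S_i$ one center at a time.

### 6.2 Analysis of the Fully Dynamic Algorithm

**Lemma 6.1.** *After $t$ updates since the snapshot $w_i$, we have $|E|\le t$ and $\mathrm{cost}_w(Y)\le2\,\mathrm{cost}_{w_i}(Z)$.*

*Proof.* The size bound was noted above. Points of $E$ cost nothing. A point $p\in P\setminus E$ has its snapshot weight. Let $s$ be its nearest center in $Z$. If $s\in P$, then $s\in Y$.

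Otherwise $s$ is a ghost. The set $P\setminus E$ only shrinks during a phase, so $p$ was available when $s$ last chose a proxy. That proxy lies within $d(p,s)$ of $s$, and hence within $2d(p,s)$ of $p$. ∎

**Lemma 6.2.** *During phase $i\geq 1$, we have $|Z|\le\max(|U_i|+1,|S_i|)$ and $\mathrm{cost}_{w_i}(Z)\le2\,\mathrm{cost}_{w_i}(U_i)+\mathrm{cost}_{w_i}(S_i)$.*

*Proof.* Until $Z\subseteq S_i$, every addition is followed by a removal. This gives the size bound. Let $u$ be the nearest center of a point $p$ in $U_i$. Either $u\in Z$ or $\pi(u)\in Z$, and $d(p,\pi(u))\le2d(p,U_i)+d(p,S_i)$. ∎

**Lemma 6.3.** *For all $i$, the set $T_i$ is valid for $w_i$, and $m_i\le\max(1,\eta\sigma_i)$. For $i\ge1$, we also have $\sigma_{i-1}/\kappa\le\sigma_i\le\kappa\sigma_{i-1}$ and $\sigma_{i-1}\le4Lm_i$.*

*Proof.* The case $i=0$ is immediate. For $i\ge1$, the snapshots $w_{i-1}$ and $w_i$ differ at no more than $m_{i-1}\le\max(1,\sigma_{i-1}/\kappa)$ points, by induction. Theorem 5.12 gives validity, and Lemma 5.4(3) compares the slacks. By Lemma 5.11,
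$$\ell_{i-1}/L\le c_1\kappa\sigma_i/L=\eta\sigma_i\qquad\text{and}\qquad\sigma_{i-1}<2\ell_{i-1}\le4Lm_i.\qquad∎$$

**Lemma 6.4.** *After every update, $|Y|\le k$ and $\mathrm{cost}_w(Y)\le36\,c_0\alpha\,\mathrm{OPT}_k(w)$.*

*Proof.* If $m_i=1$, the only output of phase $i$ is $S_i$, and the claim holds.

Suppose $m_i\ge2$. Then $2\le m_i\le\eta\sigma_i$ and $m_{i-1}\le\eta\kappa\sigma_i$. Hence
$$m_{i-1}+m_i+1\le3\eta\kappa\sigma_i\le\sigma_i/(2\kappa)\le\min(\ell_{i-1},\ell_i).$$
We have $|U_i|\le k-\ell_{i-1}+1+m_{i-1}$ and $|S_i|=k-\ell_i+1$. At each output of the phase, $|E|\le m_i-1$. Lemma 6.2 now gives $|Y|\le k$.

For the cost, $\sigma_{i-1}\ge\sigma_i/\kappa\ge\kappa$ implies $m_{i-1}\le\sigma_{i-1}/\kappa$. Also $m_i\le\sigma_i/\kappa$. By Lemma 5.4(2),
$$\mathrm{OPT}_k(w_{i-1})\le2\,\mathrm{OPT}_k(w_i)\qquad\text{and}\qquad\mathrm{OPT}_k(w_i)\le2\,\mathrm{OPT}_k(w).$$
Lemma 6.1 gives $\mathrm{cost}_{w_i}(U_i)\le2\,\mathrm{cost}_{w_{i-1}}(S_{i-1})\le4c_0\alpha\,\mathrm{OPT}_k(w_i)$. Lemma 6.2 then gives $\mathrm{cost}_{w_i}(Z)\le9c_0\alpha\,\mathrm{OPT}_k(w_i)$. A second use of Lemma 6.1 completes the proof. ∎

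*Proof of Theorem 1.3.* By Lemma 6.4, only time and recourse remain to be bounded. Consecutive sets in the sequence $U_i,S_{i-1},T_{i-1},T_i,S_i$ differ in $O(\sigma_{i-1})$ centers. By Lemma 6.3, Step 3 therefore makes $O(m_i)$ changes, and the whole phase takes $O(m_iN\log N\log W)$ time.

Cut this work into $O(m_i)$ pieces, each taking $O(N\log N\log W)$ time and changing at most one element of $Z$. Executing a sufficiently large constant number of pieces per update finishes the phase on time. The patch adds $O(N)$ time and $O(1)$ changes per update. ∎

### 6.3 Putting Everything Together

*Proof of Theorem 1.4.* Run the algorithm of Theorem 1.3 on the summary of Theorem 1.2, with $N=O(k\log^2n)$ and $W=O(n)$. Each point update causes $O(1)$ weight updates. It therefore changes $O(1)$ centers and takes
$$O(k\log^2n+N\log N\log W)=O(k\log^4n)$$
time, whatever the random choices are. The output $Y$ lies in $P$ and has at most $k$ centers.

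The inner algorithm is deterministic, so its guarantee holds for every sequence of weight updates. By (1), with high probability,
$$\mathrm{cost}_P(Y)\le O(\mathrm{OPT}_k(w))+35\theta\,\mathrm{OPT}_k(P)=O(\theta)\cdot\mathrm{OPT}_k(P),$$
where $\theta=2$. ∎

*Proof of Theorem 1.5.* Use the deterministic guides of Lemma 4.2(2), with $g=\lceil2/\epsilon\rceil$. Then (1) always holds with $\theta=5^g$, and the recourse is unchanged. Each level spends $O(kn^{1/g}\log n)$ time per update. The total update time is $O(kn^{1/g}\log^2n+k\log^4n)=O(kn^\epsilon)$. ∎
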